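\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mods}{\mathsf{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sq}{sq}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
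\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\stk}[1]{\begin{smallmatrix}#1\end{smallmatrix}}

\title[Stratifying systems and the full twist]{Stratifying systems over preprojective algebras and factorizations of the full twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G20, 16G10, 18G80, 20F36}

\begin{document}

\begin{abstract}
Hanson and You classified the stratifying systems consisting of bricks over preprojective algebras of type A. We describe all stratifying systems over the preprojective algebras of all simply-laced Dynkin types. A factorization of the full twist into positive braids determines one subcategory of modules for each factor, and the stratifying systems are the sequences obtained by choosing an indecomposable rigid module in each of these subcategories. It follows that the maximum length of a stratifying system is the maximum number of disjoint squares in a positive word for the full twist. In type $A_n$ with $n\geq 2$ this number is $2n-2$. We also obtain a uniform classification of weak exceptional sequences, and we show that the length problem reduces to bricks over every $\tau$-tilting finite algebra.
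\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Lambda$ be a finite-dimensional algebra over a field $K$. A \emph{stratifying system} over $\Lambda$ is a sequence $(X_k,\ldots,X_1)$ of indecomposable modules without self-extensions such that $\Hom_\Lambda(X_i,X_j)$ and $\Ext^1_\Lambda(X_i,X_j)$ vanish whenever $i<j$. These sequences were introduced in \cite{ES} as an abstraction of the standard modules of a standardly stratified algebra. Over a hereditary algebra they are the exceptional sequences, and their length is at most the number of simple modules. In general there is no such bound \cite{treffinger}.

This paper concerns the preprojective algebra $\Pi$ of a simply-laced Dynkin diagram. Apart from a few small cases, $\Pi$ has wild representation type. For this reason Hanson and You \cite{HY}, who studied type $A_n$, considered only stratifying systems whose terms are bricks. These are called \emph{weak exceptional sequences} \cite{sen}. They classified them by means of arcs and showed that their maximum length is $2n-2$ for $n\geq 2$. This leaves open the stratifying systems with arbitrary terms, as well as the other Dynkin types. The best published bound we know for the length of an arbitrary stratifying system over $\Pi$ is the number of positive roots, which bounds the number of summands of any basic rigid module \cite{GS}.

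Our main result (Theorem~\ref{thm:main}) addresses both questions. Let $\Delta^2$ be the full twist in the Artin monoid of the diagram. To a factorization
\[
\Delta^2=\gamma_1\gamma_2\cdots\gamma_k
\]
into positive braids we attach subcategories $\cK_1,\ldots,\cK_k$ of $\mods\Pi$, which we call its \emph{layers}. The stratifying systems of length $k$ are exactly the sequences obtained by choosing such a factorization and then choosing, independently for each $i$, an indecomposable rigid module in $\cK_i$. The layer $\cK_i$ depends up to equivalence only on $\gamma_i$. It is nonzero if and only if some positive word for $\gamma_i$ contains the square of a generator, and in that case it contains a brick. The underlying fact (Theorem~\ref{thm:ab}) is that each module $X$ determines two divisors $a(X)$ and $b(X)$ of $\Delta^2$ such that
\[
\Hom_\Pi(X,Y)=0=\Ext^1_\Pi(X,Y)\quad\Longleftrightarrow\quad a(X)\text{ is a left divisor of }b(Y).
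\]
So although $\mods\Pi$ is wild, the relation between two different terms of a stratifying system is decided in a finite lattice.

There are several consequences. The maximum length of a stratifying system equals the maximum number of disjoint squares in a positive word for $\Delta^2$ (Corollary~\ref{cor:length}). In type $A_n$, the bound $2n-2$ therefore holds for all stratifying systems, and it turns out to be an instance of a theorem of Agarwal et al.\ on tangencies between pseudo-parabolas \cite{ANPPSS} (Corollary~\ref{cor:AD}). We classify the weak exceptional sequences of every Dynkin type in Coxeter-theoretic terms (Corollary~\ref{cor:pairs} and Theorem~\ref{thm:main}(3)), and we decide when a stratifying system can be enlarged (Corollary~\ref{cor:insert}). We also show that $\mods\Pi$ has only finitely many subcategories closed under cokernels and extensions, and we describe them (Theorem~\ref{thm:CE}). Finally, over any $\tau$-tilting finite algebra, the terms of a stratifying system can be replaced by bricks without losing the vanishing conditions between different terms (Theorem~\ref{thm:general}).

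The description has two limits. A stratifying system of length one is just an indecomposable rigid module, and we do not list those. We also do not evaluate the maximum number of squares exactly outside type A.

Our method builds on the known relation between positive braids and $t$-structures in the $2$-Calabi--Yau category of a Dynkin diagram \cite{BT,QW,HW}, which extends Mizuno's classification of torsion classes \cite{mizuno}. The layers turn out to be intersections of a torsion class with a torsion-free class. Leclerc used such intersections to categorify open Richardson varieties \cite{leclerc}.

\section{Stratifying systems and positive braids}\label{sec:background}

For a finite-dimensional $K$-algebra $\Lambda$, we write $\mods\Lambda$ for the category of finite-dimensional right modules. Subcategories are full, contain $0$, and are closed under isomorphisms. A module $X$ is a \emph{brick} if $\End_\Lambda(X)$ is a division algebra, and it is \emph{rigid} if $\Ext^1_\Lambda(X,X)=0$. We write
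\[
X\perp Y\qquad\text{if}\qquad \Hom_\Lambda(X,Y)=0=\Ext^1_\Lambda(X,Y).
\]
This relation is not symmetric. We index sequences as in \cite{HY}.

\begin{definition}\label{def:systems}
A sequence $(X_k,\ldots,X_1)$ of nonzero modules is \emph{perpendicular} if $X_i\perp X_j$ for all $i<j$. A perpendicular sequence is a \emph{stratifying system} if each $X_i$ is indecomposable and rigid. It is a \emph{weak exceptional sequence} if in addition $\End_\Lambda(X_i)\cong K$ for all $i$. The number $k$ is its \emph{length}.
\end{definition}

Now fix a Dynkin diagram of type A, D or E with vertices $1,\ldots,n$. Let $W$ be its Weyl group, with simple reflections $s_i$, simple roots $\alpha_i$, and longest element $w_0$. Let $\Br$ be the Artin group, with generators $\sigma_i$, and let $\Br^+$ be the submonoid of \emph{positive braids} which they generate. For $\beta,\beta'\in\Br^+$, we write $\beta\pre\beta'$ if $\beta^{-1}\beta'\in\Br^+$. The reduced words of any $w\in W$ all define the same positive braid. We denote this braid by $w$ as well, and call braids of this form \emph{simple}. We write $\Delta$ for the simple braid $w_0$. The following facts are classical.

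\begin{proposition}[\cite{BS,deligne}]\label{prop:garside}
\leavevmode
\begin{enumerate}
\item The poset $(\Br^+,\pre)$ is a lattice, and each of its intervals is finite.
\item A positive braid $\beta$ is simple if and only if $\beta\pre\Delta$, if and only if no positive word for $\beta$ contains a factor $\sigma_i\sigma_i$. On simple braids, $\pre$ is the right weak order.
\item The \emph{full twist} $\Delta^2$ is central in $\Br$.
\end{enumerate}
\end{proposition}

We write $[1,\Delta^m]$ for the set of positive braids $\beta\pre\Delta^m$. Since $\Delta^2$ is central, each factor in a factorization of $\Delta^2$ into positive braids belongs to $[1,\Delta^2]$.

\begin{definition}\label{def:marked}
A \emph{$k$-marked word} is an expression
\[
\Delta^2=x_0\,\sigma_{i_1}^2\,x_1\,\sigma_{i_2}^2\cdots x_{k-1}\,\sigma_{i_k}^2\,x_k
\]
in which $x_0,\ldots,x_k$ are (possibly empty) positive words. The displayed factors $\sigma_{i_t}^2$ are its \emph{marked squares}. We denote by $\sq(W)$ the largest $k$ for which a $k$-marked word exists.
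\end{definition}

\section{Preprojective algebras and spherical twists}\label{sec:twists}

In this section, we recall the action of $\Br$ on the $2$-Calabi--Yau category of our diagram and describe the associated $t$-structures.

Choose an orientation $Q$ of the diagram. The \emph{preprojective algebra} $\Pi$ is the path algebra of the double quiver of $Q$ modulo the ideal generated by $\sum_{c\in Q_1}(cc^*-c^*c)$. Put $\cA=\mods\Pi$, and let $S_1,\ldots,S_n$ be the simple modules. Let $\cD$ be the derived category of dg modules with finite-dimensional total cohomology over the $2$-Calabi--Yau completion of $KQ$ \cite{keller}. This is a Hom-finite $2$-Calabi--Yau triangulated category. It has a bounded $t$-structure $(\cD^{\leq0},\cD^{\geq0})$ with heart $\cA$, whose cohomology functors we denote by $H^p$. In particular, $\Ext^1_\Pi(X,Y)=\Hom_\cD(X,Y[1])$ for $X,Y\in\cA$. We identify the Grothendieck group of $\cD$ with the root lattice by sending $S_i$ to $\alpha_i$.

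The objects $S_i$ are spherical, and the associated twist functors are triangle autoequivalences which satisfy the braid relations up to isomorphism \cite{ST}. We let $\sigma_i$ act as the twist along $S_i$. Then $\sigma_i$ acts as $s_i$ on the Grothendieck group, and the following hold.
\begin{itemize}
\item We have $\sigma_i(S_i)\cong S_i[-1]$.
\item If $i\neq j$ are not adjacent, then $\sigma_i(S_j)\cong S_j$.
\item If $i$ and $j$ are adjacent, then there is a nonsplit exact sequence $0\to S_j\to\sigma_i(S_j)\to S_i\to0$, and $\sigma_i\sigma_j(S_i)\cong S_j$.
\end{itemize}

A subcategory of $\cD$ is \emph{suspended} if it is closed under extensions and under $[1]$. We write $\langle\mathcal X\rangle$ for the smallest suspended subcategory containing $\mathcal X$. For $\beta\in\Br$, put
\[
\cU_\beta=\beta(\cD^{\leq-1}),\qquad \cV_\beta=\beta(\cD^{\geq0}),\qquad \cA_\beta=\beta(\cA)=\cV_\beta\cap\cU_\beta[-1].
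\]
Thus $\cV_\beta$ consists of the objects $Z$ with $\Hom(\cU_\beta,Z)=0$. The heart $\cA_\beta$ is equivalent to $\cA$, and its simple objects are the $\beta(S_i)$.

\begin{lemma}\label{lem:step}
Let $\beta\in\Br$.
\begin{enumerate}
\item We have $\cU_{\beta\sigma_i}=\langle\cU_\beta,\beta(S_i)\rangle$ and $\cU_\beta=\{Z\in\cU_{\beta\sigma_i}\mid\Hom(Z,\beta(S_i))=0\}$.
\item If a suspended subcategory $\cU$ strictly contains $\cU_\beta$, then it contains $\beta(S_i)$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
After applying $\beta^{-1}$, we may assume that $\beta=1$.

(1) Since $\cU_1=\langle S_1[1],\ldots,S_n[1]\rangle$, the subcategory $\cU_{\sigma_i}$ is generated by $S_i$ and the objects $\sigma_i(S_j)[1]$ with $j\neq i$. These lie in $\langle\cU_1,S_i\rangle$. Conversely, for $j$ adjacent to $i$ there is a triangle $S_i\to S_j[1]\to\sigma_i(S_j)[1]\to S_i[1]$, and so $S_j[1]\in\cU_{\sigma_i}$. The same containment is clear for the other $j$. This gives the first equality. It follows that each $Z\in\cU_{\sigma_i}$ lies in $\cD^{\leq0}$ and that all composition factors of $H^0(Z)$ are $S_i$. Hence $H^0(Z)=0$ if and only if $\Hom(Z,S_i)=0$.

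(2) Take $Z\in\cU$ with $Z\notin\cD^{\leq-1}$. After a nonnegative shift, we have $Z\in\cD^{\leq0}$ and $H^0(Z)\neq0$. A simple quotient $S_i$ of $H^0(Z)$ gives a morphism $Z\to S_i$ whose cone lies in $\cD^{\leq-1}\subseteq\cU$. Thus $S_i\in\cU$.
\end{proof}

The next result is known in substance; see \cite{BT,QW,HW}. We need it for arbitrary suspended subcategories, so we include a proof.

\begin{proposition}\label{prop:aisles}
\leavevmode
\begin{enumerate}
\item For $\gamma,\beta\in\Br^+$, we have $\cU_\gamma\subseteq\cU_\beta$ if and only if $\gamma\pre\beta$.
\item We have $\cU_\Delta=\cD^{\leq0}$. Hence $\cU_{\beta\Delta}=\cU_\beta[-1]$ and $\cV_{\beta\Delta}=\cV_\beta[-1]$ for all $\beta\in\Br$.
\item Let $m\geq1$. The map $\beta\mapsto\cU_\beta$ is a poset isomorphism from $[1,\Delta^m]$ to the set of suspended subcategories $\cU$ with $\cD^{\leq-1}\subseteq\cU\subseteq\cD^{\leq m-1}$.
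\end{enumerate}
\end{proposition}

\begin{proof}
(1) The ``if'' part follows from Lemma~\ref{lem:step}(1). For the converse we use induction on the word length of $\beta$. Suppose that $\cU_\gamma\subseteq\cU_\beta$ and that $\gamma=\sigma_i\gamma'$ with $\gamma'$ positive. Then $S_i\in\cU_\beta$, so $\beta\neq1$. Write $\beta=\sigma_j\beta'$ with $\beta'$ positive.

We claim that $\sigma_i\pre\beta$. This is clear if $i=j$. Otherwise, let $\mu=\sigma_j\mu'$ be the least common multiple of $\sigma_i$ and $\sigma_j$, which is $\sigma_j\sigma_i$ or $\sigma_j\sigma_i\sigma_j$. Lemma~\ref{lem:step}(1) and the formulas for the twists give $\cU_\mu=\langle\cU_1,S_i,S_j\rangle\subseteq\cU_\beta$. Hence $\cU_{\mu'}\subseteq\cU_{\beta'}$, and $\mu'\pre\beta'$ by induction. So $\sigma_i\pre\mu\pre\beta$, as claimed.

Now write $\beta=\sigma_i\beta''$. Then $\cU_{\gamma'}\subseteq\cU_{\beta''}$, and the induction hypothesis gives $\gamma'\pre\beta''$. Thus $\gamma\pre\beta$.

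(2) Let $w\in W$ satisfy $\cU_w\subseteq\cD^{\leq0}$. Then $\cA_w$ is a tilt of $\cA$ in the sense of \cite{HRS}, so each of its simple objects $w(S_i)$ lies in $\cA$ or in $\cA[-1]$. The class of $w(S_i)$ is $w(\alpha_i)$. Thus $w(S_i)\in\cA$ if $ws_i>w$, and $w(S_i)\in\cA[-1]$ otherwise. In the first case, Lemma~\ref{lem:step}(1) gives $\cU_{ws_i}\subseteq\cD^{\leq0}$. By induction, $\cU_\Delta\subseteq\cD^{\leq0}$. Moreover, no $\Delta(S_i)$ lies in $\cD^{\leq0}$, so equality holds by Lemma~\ref{lem:step}(2).

(3) By (1) and (2), only surjectivity remains. Given $\cU$, every positive braid $\beta$ with $\cU_\beta\subseteq\cU$ lies in the finite set $[1,\Delta^m]$. Choose a maximal one. Then $\cU_\beta=\cU$ by Lemma~\ref{lem:step}.
\end{proof}

For $w\in W$, put $\cT_w=\cA\cap\cU_w$ and $\cF_w=\cA\cap\cV_w$. The case $m=1$ of Proposition~\ref{prop:aisles}(3) amounts to Mizuno's theorem \cite{mizuno}: the pairs $(\cT_w,\cF_w)$ are all the torsion pairs in $\cA$, and $w\mapsto\cT_w$ is an isomorphism from the weak order to the lattice of torsion classes. We will use the case $m=2$.

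\section{Morphisms and extensions between modules}\label{sec:modules}

In this section, we translate the relation $\perp$ into divisibility of braids. For $\beta\in[1,\Delta^2]$, put
\[
\cL_\beta=\{M\in\cA\mid M[-1]\in\cU_\beta\},\qquad \cR_\beta=\cA\cap\cV_\beta.
\]
As $\beta$ goes from $1$ to $\Delta^2$, the subcategory $\cL_\beta$ increases from $0$ to $\cA$, while $\cR_\beta$ decreases from $\cA$ to $0$.

\begin{definition}\label{def:ab}
For $X\in\cA$, let $a(X)$ and $b(X)$ be the elements of $[1,\Delta^2]$ such that
\[
\cU_{a(X)}=\langle\cD^{\leq-1},X[-1]\rangle,\qquad
\cU_{b(X)}=\{Z\in\cD^{\leq1}\mid\Hom(Z[p],X)=0\text{ for all }p\geq0\}.
\]
\end{definition}

Both right-hand sides are suspended subcategories between $\cD^{\leq-1}$ and $\cD^{\leq1}$. So $a(X)$ and $b(X)$ exist and are unique by Proposition~\ref{prop:aisles}(3). Note that $a(0)=1$ and $b(0)=\Delta^2$.

\begin{theorem}\label{thm:ab}
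Let $X,Y\in\mods\Pi$ and $\beta\in[1,\Delta^2]$.
\begin{enumerate}
\item We have $X\in\cL_\beta$ if and only if $a(X)\pre\beta$.
\item We have $Y\in\cR_\beta$ if and only if $\beta\pre b(Y)$.
\item We have $X\perp Y$ if and only if $a(X)\pre b(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The subcategory $\cU_\beta$ is suspended and lies between $\cD^{\leq-1}$ and $\cD^{\leq1}$. So it contains $X[-1]$ if and only if it contains $\cU_{a(X)}$, and it satisfies $\Hom(\cU_\beta,Y)=0$ if and only if it is contained in $\cU_{b(Y)}$. Now (1) and (2) follow from Proposition~\ref{prop:aisles}(1).

For (3), the space $\Hom(X[-1][p],Y)$ equals $\Ext^1_\Pi(X,Y)$ for $p=0$, equals $\Hom_\Pi(X,Y)$ for $p=1$, and vanishes for $p\geq2$. Hence $X\perp Y$ if and only if $X\in\cL_{b(Y)}$, and we apply (1).
\end{proof}

In particular, $a(X\oplus X')$ is the join of $a(X)$ and $a(X')$, and $b(Y\oplus Y')$ is the meet of $b(Y)$ and $b(Y')$.

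\begin{remark}
The braid $b(Y)$ can be computed inside $\mods\Pi$. If $Y\in\cR_\beta$, then $Y$ lies in $\cV_\beta\cap\cD^{\leq0}\subseteq\cA_\beta$, and so $\beta^{-1}(Y)$ is again a module. If $\beta\sigma_i\pre\Delta^2$, then Lemma~\ref{lem:step}(1) shows that $Y\in\cR_{\beta\sigma_i}$ if and only if $S_i$ is not in the socle of $\beta^{-1}(Y)$. Thus one applies inverse twists at vertices outside the current socle for as long as the resulting braid divides $\Delta^2$. Every way of doing so ends at $b(Y)$.
\end{remark}

\begin{definition}
For $\beta\pre\beta'$ in $[1,\Delta^2]$, the \emph{layer} between $\beta$ and $\beta'$ is $\cK(\beta,\beta')=\cR_\beta\cap\cL_{\beta'}$.
\end{definition}

Layers are closed under extensions in $\cA$, so they are exact categories.

\begin{proposition}\label{prop:layers}
Let $\beta\pre\beta'$ in $[1,\Delta^2]$, and put $\gamma=\beta^{-1}\beta'$.
\begin{enumerate}
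\item The functor $\beta$ restricts to an exact equivalence $\cL_\gamma\to\cK(\beta,\beta')$.
\item We can write $\gamma=uv$ with $u$ and $v$ simple. For each such expression, there is an exact equivalence $\cK(\beta,\beta')\simeq\cT_v\cap\cF_{u^{-1}w_0}$.
\item If $\gamma$ is simple, then $\cK(\beta,\beta')=0$.
\item If $\gamma=x\sigma_i^2y$ with $x,y\in\Br^+$, then $\beta x(S_i)$ belongs to $\cK(\beta,\beta')$. It is a rigid module with endomorphism algebra $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\cV_\beta\subseteq\cD^{\geq0}$ and $\cU_{\beta'}[1]\subseteq\cD^{\leq0}$, so any object in both subcategories is automatically a module. That is,
\begin{equation}\label{eq:layer}
\cK(\beta,\beta')=\cV_\beta\cap\cU_{\beta'}[1].
\end{equation}
As a special case, $\cL_\gamma=\cV_1\cap\cU_\gamma[1]$.

(1) This follows from \eqref{eq:layer}. The equivalence is exact because short exact sequences of modules are the triangles whose three terms are modules.

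(2) By Proposition~\ref{prop:aisles}(3), there is $u\in W$ with $\cU_u=\cU_\gamma\cap\cD^{\leq0}$. Then $\cU_\gamma[1]\subseteq\cU_u\subseteq\cU_\gamma$. This says that $u\pre\gamma\pre u\Delta$, so $v=u^{-1}\gamma$ is simple. For any expression $\gamma=uv$, the braid $u^{-1}\Delta$ is the simple braid of $u^{-1}w_0$, and
\[
u^{-1}(\cL_\gamma)[-1]=u^{-1}(\cV_\Delta\cap\cU_{uv})=\cV_{u^{-1}\Delta}\cap\cU_v=\cF_{u^{-1}w_0}\cap\cT_v.
\]

(3) If $\gamma\pre\Delta$, then $\cU_\gamma[1]\subseteq\cD^{\leq-1}$. Hence $\cL_\gamma=0$.

(4) Put $E=\beta x(S_i)$. Then $E\in\cV_{\beta x}\subseteq\cV_\beta$. By Lemma~\ref{lem:step}(1), we also have
\[
E[-1]\cong\beta x\sigma_i(S_i)\in\cU_{\beta x\sigma_i^2}\subseteq\cU_{\beta'}.
\]
So $E\in\cK(\beta,\beta')$ by \eqref{eq:layer}. The last assertion holds for $S_i$, and hence for $E$.
\end{proof}

We end this section with an intrinsic description of the subcategories $\cL_\beta$. It is not needed later.

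\begin{theorem}\label{thm:CE}
A subcategory of $\mods\Pi$ is closed under cokernels and extensions if and only if it equals $\cL_\beta$ for some $\beta\in[1,\Delta^2]$. In particular, there are at most $|W|^2$ such subcategories, and each is equivalent to the intersection of a torsion class and a torsion-free class.
\end{theorem}

\begin{proof}
Clearly $\cL_\beta$ is closed under extensions. Let $f$ be a morphism in $\cL_\beta$ and let $C$ be its cone. Then $C$ and $(\ker f)[2]$ lie in $\cU_\beta[1]$. The triangle $C\to\coker f\to(\ker f)[2]\to C[1]$ shows that $\coker f\in\cL_\beta$.

Conversely, let $\cL$ be closed under cokernels and extensions. Choose $\beta$ with $\cU_\beta=\langle\cD^{\leq-1},\cL[-1]\rangle$, so that $\cL\subseteq\cL_\beta$. Every object of $\cU_\beta$ is built from $0$ by successive triangles $Z'\to Z\to G\to Z'[1]$ in which $G$ lies in $\cD^{\leq-1}$, in $\cL$, or in $\cL[-1]$. Each such triangle gives an exact sequence
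\[
H^0(G)\to H^1(Z')\to H^1(Z)\to H^1(G)\to0.
\]
Here $H^0(G)$ and $H^1(G)$ lie in $\cL$, and at least one of them is zero. So $H^1(Z')\in\cL$ implies $H^1(Z)\in\cL$. By induction, $H^1(Z)\in\cL$ for all $Z\in\cU_\beta$. Taking $Z=M[-1]$ with $M\in\cL_\beta$ gives $\cL_\beta\subseteq\cL$. The final assertion follows from Proposition~\ref{prop:layers}(2).
\end{proof}

\section{Morphisms and extensions between bricks}\label{sec:bricks}

We now compute the braids $a(B)$ and $b(B)$ for a brick $B$. Define $j_B,m_B\in W$ by requiring that $\cT_{j_B}$ be the smallest torsion class containing $B$ and that $\cT_{m_B}=\{M\mid\Hom_\Pi(M,B)=0\}$.

The map $B\mapsto j_B$ is a bijection from bricks to join-irreducible elements of the weak order \cite{BCZ}. So $j_B$ has a unique right descent $s_i$. The element $m_B$ is the largest element of $W$ which lies above $j_Bs_i$ but not above $j_B$, and it is meet-irreducible \cite{BTZ}. So $m_B$ has a unique right ascent $s_l$. We write $i(B)=i$ and $l(B)=l$. All of these data are determined by $j_B$ and the weak order.

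\begin{proposition}\label{prop:brick}
Let $B$ be a brick, and put $j=j_B$, $m=m_B$, $i=i(B)$, $l=l(B)$ and $u=js_i$. Then $B\cong u(S_i)\cong m(S_l)$, and
\[
a(B)=j\sigma_i=u\sigma_i^2,\qquad b(B)=m\sigma_l^{-1}\Delta.
\]
\end{proposition}

\begin{proof}
We have $\cU_j=\langle\cD^{\leq-1},B\rangle$ and $\cU_m=\{Z\in\cD^{\leq0}\mid\Hom(Z,B)=0\}$. Let $v\in W$ satisfy $\cU_v=\cU_j\cap\cU_m$. For $w\in\{v,m\}$ we have $B\in\cV_w\cap\cD^{\leq0}\subseteq\cA_w$.

Since $B\notin\cU_m$, the inclusion $\cU_v\subseteq\cU_j$ is strict. By Lemma~\ref{lem:step}(2), some simple object $E=v(S_p)$ of $\cA_v$ lies in $\cU_j$. It is a module, because it lies in $\cV_v\cap\cD^{\leq0}$. As $E\notin\cU_v$, we have $E\notin\cU_m$, and so $\Hom(E,B)\neq0$. Also $\Hom(B,E)\neq0$, since otherwise $\Hom(\cU_j,E)=0$. Because $E$ is simple in $\cA_v$, we obtain an epimorphism $B\to E$ and a monomorphism $E\to B$ in $\cA_v$. Their composite is nonzero and hence invertible, so $B\cong E$.

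Lemma~\ref{lem:step}(1) now gives $\cU_{v\sigma_p}=\langle\cU_v,B\rangle=\cU_j$. Thus $j=v\sigma_p$, which forces $p=i$ and $v=u$. Moreover $j(S_i)\cong B[-1]$, and therefore
\[
\cU_{j\sigma_i}=\langle\cU_j,B[-1]\rangle=\langle\cD^{\leq-1},B[-1]\rangle=\cU_{a(B)}.
\]

Next, since $m\sigma_l\pre\Delta$, the simple object $E'=m(S_l)$ of $\cA_m$ lies in $\cD^{\leq0}$. It does not lie in $\cU_m$, so there is a monomorphism $E'\to B$ in $\cA_m$. Its cokernel $C$ is an extension of $E'[1]$ by $B$, and so $C\in\cD^{\leq0}$. If $C\neq0$, then $C\notin\cU_m$, and there is a nonzero morphism $C\to B$. The composite $B\to C\to B$ is then nonzero and kills $E'$, which is impossible for a brick. Hence $B\cong m(S_l)$.

Finally, we apply Lemma~\ref{lem:step}(1) with $\beta=m\sigma_l^{-1}$. Since $\beta(S_l)\cong B[1]$, this gives
\[
\cU_{m\sigma_l^{-1}}=\{Z\in\cU_m\mid\Hom(Z,B[1])=0\}.
\]
Shifting by $[-1]$, we find
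\[
\cU_{m\sigma_l^{-1}\Delta}=\{Z\mid Z[1]\in\cU_m\text{ and }\Hom(Z,B)=0\}=\cU_{b(B)}.
\]
The braid $m\sigma_l^{-1}\Delta$ is positive, so it equals $b(B)$ by Proposition~\ref{prop:aisles}(1).
\end{proof}

In particular, we recover the known fact that every brick over $\Pi$ is rigid and has endomorphism algebra $K$. So the weak exceptional sequences over $\Pi$ are just the perpendicular sequences of bricks. Theorem~\ref{thm:ab}(3) now gives a criterion which does not depend on the type.

\begin{corollary}\label{cor:pairs}
A sequence $(B_k,\ldots,B_1)$ of bricks over $\Pi$ is a weak exceptional sequence if and only if
\[
j_{B_p}\,\sigma_{i(B_p)}\ \pre\ m_{B_q}\,\sigma_{l(B_q)}^{-1}\,\Delta\qquad\text{for all }p<q.
\]
\end{corollary}

\section{Stratifying systems over preprojective algebras}\label{sec:main}

In this section, we prove our main result and then study lengths. By a \emph{factorization of length $k$} we mean an expression $\Delta^2=\gamma_1\cdots\gamma_k$ with all $\gamma_t\in\Br^+$. We put $\beta_0=1$ and $\beta_t=\gamma_1\cdots\gamma_t$, and we call $\cK_t=\cK(\beta_{t-1},\beta_t)$ the \emph{$t$-th layer}. Proposition~\ref{prop:layers} describes $\cK_t$ in terms of $\gamma_t$ alone. By Proposition~\ref{prop:garside}(2), it is nonzero exactly when $\gamma_t$ is not simple.

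\begin{theorem}\label{thm:main}
Let $\Pi$ be a preprojective algebra of type A, D or E, and let $k\geq1$.
\begin{enumerate}
\item A sequence $(X_k,\ldots,X_1)$ of nonzero modules is perpendicular if and only if there is a factorization of length $k$ with $X_t\in\cK_t$ for all $t$. The factorizations with this property are those satisfying
\[
a(X_1\oplus\cdots\oplus X_t)\ \pre\ \beta_t\ \pre\ b(X_{t+1}\oplus\cdots\oplus X_k)\qquad\text{for }1\leq t<k.
\]
\item The stratifying systems of length $k$ are exactly the sequences obtained by choosing a factorization of $\Delta^2$ into $k$ non-simple positive braids, and then an arbitrary indecomposable rigid module in each layer. Every such factorization gives at least one stratifying system.
\item Given a $k$-marked word, let $y_t$ be the prefix preceding its $t$-th marked square $\sigma_{i_t}^2$. Then
\[
\big(y_k(S_{i_k}),\ldots,y_1(S_{i_1})\big)
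\]
is a weak exceptional sequence. Every weak exceptional sequence of length $k$ has this form.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem~\ref{thm:ab}, the condition $X_t\in\cK_t$ means that $\beta_{t-1}\pre b(X_t)$ and $a(X_t)\pre\beta_t$. Since the $\beta_t$ increase from $1$ to $\Delta^2$, these conditions hold for all $t$ if and only if the displayed inequalities hold. If they do, then for $p<q$ we have $a(X_p)\pre\beta_p\pre b(X_q)$, and so $X_p\perp X_q$.

Conversely, suppose that the sequence is perpendicular. Put $\beta_t=a(X_1\oplus\cdots\oplus X_t)$ for $t<k$, and put $\beta_k=\Delta^2$. These braids increase, so they define a factorization. The displayed inequalities hold by Theorem~\ref{thm:ab}(3), because $X_1\oplus\cdots\oplus X_t\perp X_{t+1}\oplus\cdots\oplus X_k$.

(2) This follows from (1) and Proposition~\ref{prop:layers}(3),(4).

(3) Write the marked word as in Definition~\ref{def:marked}. Put $\gamma_t=x_{t-1}\sigma_{i_t}^2$ for $t<k$, and put $\gamma_k=x_{k-1}\sigma_{i_k}^2x_k$. By Proposition~\ref{prop:layers}(4), the object $y_t(S_{i_t})=\beta_{t-1}x_{t-1}(S_{i_t})$ is a brick in $\cK_t$. So the sequence is weak exceptional by (1).

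Conversely, let $(B_k,\ldots,B_1)$ be a weak exceptional sequence, and choose a factorization with $B_t\in\cK_t$ for all $t$. By Proposition~\ref{prop:layers}(1), the object $B_t'=\beta_{t-1}^{-1}(B_t)$ is a brick in $\cL_{\gamma_t}$. By Proposition~\ref{prop:brick} and Theorem~\ref{thm:ab}(1), there are $u_t\in W$ and a vertex $i_t$ such that
\[
B_t'\cong u_t(S_{i_t})\qquad\text{and}\qquad u_t\sigma_{i_t}^2=a(B_t')\pre\gamma_t.
\]
For each $t$, choose a positive word for $\gamma_t$ which begins with $u_t\sigma_{i_t}^2$, and mark this square. Concatenating these words gives a $k$-marked word with $y_t(S_{i_t})=\beta_{t-1}u_t(S_{i_t})\cong B_t$.
\end{proof}

\begin{corollary}\label{cor:length}
Over $\Pi$, the maximum lengths of perpendicular sequences, of stratifying systems, and of weak exceptional sequences are all equal to $\sq(W)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(1), a perpendicular sequence of length $k$ gives a factorization with $k$ nonzero layers. Its factors are not simple, so each has a positive word containing a square. Thus $k\leq\sq(W)$. By Theorem~\ref{thm:main}(3), there is a weak exceptional sequence of length $\sq(W)$.
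\end{proof}

In contrast with the hereditary case, a weak exceptional sequence over $\Pi$ cannot always be enlarged to one of maximum length \cite[Example~6.12]{HY}. The next result identifies the obstruction.

\begin{corollary}\label{cor:insert}
Let $(X_k,\ldots,X_1)$ be a stratifying system over $\Pi$, and let $0\leq t\leq k$. Put $\beta=a(X_1\oplus\cdots\oplus X_t)$ and $\beta'=b(X_{t+1}\oplus\cdots\oplus X_k)$. Then the following are equivalent.
\begin{enumerate}
\item There is a module $M$ such that $(X_k,\ldots,X_{t+1},M,X_t,\ldots,X_1)$ is a stratifying system.
\item There is a brick $M$ with this property.
\item The positive braid $\beta^{-1}\beta'$ is not simple.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ab}, we have $\beta\pre\beta'$, and the enlarged sequence is perpendicular if and only if $M$ is a nonzero object of $\cK(\beta,\beta')$. Now apply Proposition~\ref{prop:layers}(3),(4).
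\end{proof}

\begin{example}
Consider type $A_3$, with vertices numbered in order along the diagram. We write modules by their radical layers.
\begin{enumerate}
\item The braid relations give the $4$-marked word
\[
\Delta^2=\sigma_2^2\,\sigma_3\,\sigma_2^2\,\sigma_1\,\sigma_2^2\,\sigma_3\,\sigma_2^2\,\sigma_1.
\]
Its weak exceptional sequence is $\left(\stk{2\\1},\ \stk{3\\2\\1},\ \stk{2\\3},\ \stk{2}\right)$, which is the one in \cite[Example~6.12(1)]{HY}.
\item Consider the factorization $\Delta^2=\sigma_1^2\cdot\sigma_3^2\cdot(\sigma_2\sigma_1\sigma_3\sigma_2)^2$. The first two layers contain $S_1$ and $S_3$, respectively, and the third is $\{M\mid S_1\oplus S_3\perp M\}$. The third layer contains the projective-injective module $P_2$, which is not a brick. This gives the stratifying system $(P_2,S_3,S_1)$. The square in the middle of the third factor yields the brick $\stk{1\ 3\\2}$, which can be used in place of $P_2$.
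\end{enumerate}
\end{example}

We now estimate $\sq(W)$ in the infinite families, using the following theorem from discrete geometry.

\begin{theorem}[{\cite[Section~2]{ANPPSS}}]\label{thm:parabolas}
Consider the graphs of $N\geq3$ continuous functions $\mathbb R\to\mathbb R$, no three of which have a common point. Suppose that any two of the graphs either cross at exactly two points or touch at exactly one point, and have no other point in common. Then at most $2N-4$ pairs of graphs touch.
\end{theorem}

\begin{corollary}\label{cor:AD}
\leavevmode
\begin{enumerate}
\item In type $A_n$, the maximum length of a stratifying system over $\Pi$ is $\max\{1,2n-2\}$.
\item In type $D_n$ with $n\geq4$, every stratifying system over $\Pi$ has length at most $4n-8$.
\end{enumerate}
\end{corollary}

\begin{proof}
A positive word determines a gallery in the reflection arrangement of $W$, starting at the fundamental chamber. Braid moves do not change the number of times the gallery crosses a given hyperplane. Hence the gallery of any word for $\Delta^2$ crosses each hyperplane exactly twice. At a marked square, it crosses a wall and returns at once.

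Given a $k$-marked word, choose a piecewise linear path $z(t)$, constant for large $|t|$, which follows its gallery and meets the hyperplanes only at interior points of walls. At each marked square, we let the path touch the wall instead of crossing it twice. Then $z(t)$ touches $k$ hyperplanes once each, and it crosses every other hyperplane twice.

(1) The case $n=1$ is clear, so let $n\geq2$. The hyperplanes are $z_p=z_q$ in $\mathbb R^{n+1}$. Applying Theorem~\ref{thm:parabolas} to the $n+1$ coordinate functions of $z(t)$ gives $k\leq2n-2$. Weak exceptional sequences of length $2n-2$ exist by \cite[Corollary~6.11]{HY}. The result now follows from Corollary~\ref{cor:length}.

(2) The hyperplanes are $z_p=\pm z_q$ in $\mathbb R^n$. For each $\varepsilon\in\{\pm1\}^n$, Theorem~\ref{thm:parabolas} applies to the $n$ functions $\varepsilon_pz_p(t)$. So the path touches at most $2n-4$ of the hyperplanes $\varepsilon_pz_p=\varepsilon_qz_q$. Each hyperplane has this form for exactly half of the choices of $\varepsilon$. Averaging over $\varepsilon$ gives $k/2\leq2n-4$.
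\end{proof}

The upper bound in (1) can also be deduced from Corollary~\ref{cor:length} and \cite[Corollary~6.11]{HY}. The proof above explains the value $2n-2$ in a different way, as a count of tangencies between the strands of the full twist.

\begin{remark}
Since $\Delta^2$ is central, a cyclic rotation of a factorization is again a factorization. By \eqref{eq:layer}, this induces a rotation of stratifying systems. Namely, if $X_t\in\cK_t$ for all $t$ and $(X_k,\ldots,X_1)$ is a stratifying system, then so is
\[
\big(\gamma_2\cdots\gamma_k(X_1),\ \gamma_1^{-1}(X_k),\ \ldots,\ \gamma_1^{-1}(X_2)\big).
\]
\end{remark}

\section{Stratifying systems over $\tau$-tilting finite algebras}\label{sec:general}

In this section, we show that the reduction to bricks holds for a much larger class of algebras, although the braid group is no longer available. Recall that $\Lambda$ is \emph{$\tau$-tilting finite} if it has finitely many bricks. Equivalently, every torsion class in $\mods\Lambda$ is functorially finite \cite{DIJ}.

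For a torsion pair $(\cT,\cF)$ in $\mods\Lambda$, let $\cH$ be the subcategory of $\mathrm D^b(\mods\Lambda)$ consisting of the complexes $Z$ with $H^0(Z)\in\cF$, $H^1(Z)\in\cT$, and no other cohomology. This is the heart of a bounded $t$-structure, and $(\cF,\cT[-1])$ is a torsion pair in it \cite{HRS}. If $\cT$ is functorially finite, then it comes from a two-term silting complex \cite{AIR}, and $\cH$ is equivalent to the module category of the endomorphism algebra of that complex \cite{HKM}. In that case every object of $\cH$ has finite length.

The proof below imposes the vanishing of $\Hom$ and of $\Ext^1$ by means of two successive torsion pairs. Subcategories closed under kernels and extensions are described in a similar way in \cite{KS}.

\begin{theorem}\label{thm:general}
Let $\Lambda$ be $\tau$-tilting finite, and let $(X_k,\ldots,X_1)$ be a perpendicular sequence over $\Lambda$. Then any one term can be replaced by a brick so that the sequence remains perpendicular. In particular, there is a perpendicular sequence of $k$ bricks.
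\end{theorem}

\begin{proof}
Fix $t$, and put $A=X_1\oplus\cdots\oplus X_{t-1}$ and $C=X_{t+1}\oplus\cdots\oplus X_k$. We must find a brick in
\[
\cK=\{M\in\mods\Lambda\mid A\perp M\text{ and }M\perp C\}.
\]
Let $(\cT,\cF)$ be the torsion pair with $\cF=\{M\mid\Hom_\Lambda(A,M)=0\}$, and let $\cH$ be the corresponding heart. It contains $A[-1]$, $C$ and $\cK$. Let $\cG$ be the smallest torsion class of $\cH$ containing $A[-1]$. For $M\in\cF$, we have $\Ext^1_\Lambda(A,M)=0$ if and only if $\Hom(\cG,M)=0$.

Since $X_t\in\cK$, we can choose a nonzero $M\in\cK$ of minimal length in $\cH$. It is indecomposable. Suppose that it is not a brick. Then it has an endomorphism $f\neq0$ with $f^2=0$. Working in $\cH$, let $N$ be the quotient of $\coker f$ by its $\cG$-torsion subobject. This is a proper quotient of $M$. We will show that $N$ is a nonzero object of $\cK$, contrary to the choice of $M$.

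Because $f^2=0$, the morphism $f$ factors through $\coker f$. Because $\Hom(\cG,M)=0$, it then factors through $N$. So $N\neq0$.

The subcategory $\cF$ is closed under quotients in $\cH$, so $N\in\cF$. Moreover $\Hom(\cG,N)=0$ by construction. Hence $A\perp N$.

Finally, let $L$ be the kernel of $M\to N$ in $\cH$. It is an extension of an object of $\cG$ by $\im f$, and $\im f$ is a quotient of $M$. We have $\Hom(\cG,C)=0$ because $A\perp C$, and we have $\Hom(M,C)=0$. Therefore $\Hom(L,C)=0$. The exact sequence
\[
0\to\Hom(N,C)\to\Hom(M,C)\to\Hom(L,C)\to\Ext^1_\Lambda(N,C)\to\Ext^1_\Lambda(M,C)
\]
now shows that $N\perp C$. This is the required contradiction. The last assertion follows by replacing the terms one at a time.
\end{proof}

The sequence produced by Theorem~\ref{thm:general} is weak exceptional whenever all bricks are rigid and have endomorphism algebra $K$. This applies to the algebras $\Pi(A_n,S)$ of \cite{HY}. Here $S\subseteq\{2,\ldots,n-1\}$, and $\Pi(A_n,S)$ is the quotient of the preprojective algebra of type $A_n$ by the $2$-cycles based at the vertices in $S$.

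\begin{corollary}
For every $S\subseteq\{2,\ldots,n-1\}$, the maximum length of a stratifying system over $\Pi(A_n,S)$ is $\max\{1,2n-2\}$.
\end{corollary}

\begin{proof}
These algebras have finitely many bricks, and each brick is rigid with endomorphism algebra $K$ \cite[Section~3 and Corollary~5.12]{HY}. By Theorem~\ref{thm:general}, the maximum length of a stratifying system is therefore attained by a weak exceptional sequence. For those, the maximum is $\max\{1,2n-2\}$ by \cite[Corollary~6.11]{HY}.
\end{proof}

\begin{thebibliography}{ANPPSS}

\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama, and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[ANPPSS]{ANPPSS} P.~K. Agarwal, E.~Nevo, J.~Pach, R.~Pinchasi, M.~Sharir, and S.~Smorodinsky, \emph{Lenses in arrangements of pseudo-circles and their applications}, J. ACM \textbf{51} (2004), 139--186.

\bibitem[BCZ]{BCZ} E.~Barnard, A.~Carroll, and S.~Zhu, \emph{Minimal inclusions of torsion classes}, Algebr. Comb. \textbf{2} (2019), 879--901.

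\bibitem[BTZ]{BTZ} E.~Barnard, G.~Todorov, and S.~Zhu, \emph{Dynamical combinatorics and torsion classes}, J. Pure Appl. Algebra \textbf{225} (2021), 106642.

\bibitem[BT]{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351} (2011), 1005--1017.

\bibitem[BS]{BS} E.~Brieskorn and K.~Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. \textbf{17} (1972), 245--271.

\bibitem[Del]{deligne} P.~Deligne, \emph{Les immeubles des groupes de tresses g\'en\'eralis\'es}, Invent. Math. \textbf{17} (1972), 273--302.

\bibitem[DIJ]{DIJ} L.~Demonet, O.~Iyama, and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019), 852--892.

\bibitem[ES]{ES} K.~Erdmann and C.~S\'aenz, \emph{On standardly stratified algebras}, Comm. Algebra \textbf{31} (2003), 3429--3446.

\bibitem[GS]{GS} C.~Geiss and J.~Schr\"oer, \emph{Extension-orthogonal components of preprojective varieties}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1953--1962.

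\bibitem[HY]{HY} E.~J. Hanson and X.~You, \emph{Morphisms and extensions between bricks over preprojective algebras of type A}, J. Algebra (2024), doi:10.1016/j.jalgebra.2023.10.019.

\bibitem[HRS]{HRS} D.~Happel, I.~Reiten, and S.~O. Smal{\o}, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem[HW]{HW} W.~Hara and M.~Wemyss, \emph{Spherical and simple-minded objects}, arXiv:2205.11552.

\bibitem[HKM]{HKM} M.~Hoshino, Y.~Kato, and J.~Miyachi, \emph{On $t$-structures and torsion theories induced by compact objects}, J. Pure Appl. Algebra \textbf{167} (2002), 15--35.

\bibitem[Kel]{keller} B.~Keller, \emph{Deformed Calabi--Yau completions}, with an appendix by M.~Van den Bergh, J. Reine Angew. Math. \textbf{654} (2011), 125--180.

\bibitem[KS]{KS} T.~Kobayashi and S.~Saito, \emph{When are KE-closed subcategories torsion-free classes?}, Math. Z. \textbf{307} (2024).

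\bibitem[Lec]{leclerc} B.~Leclerc, \emph{Cluster structures on strata of flag varieties}, Adv. Math. \textbf{300} (2016), 190--228.

\bibitem[Miz]{mizuno} Y.~Mizuno, \emph{Classifying $\tau$-tilting modules over preprojective algebras of Dynkin type}, Math. Z. \textbf{277} (2014), 665--690.

\bibitem[QW]{QW} Y.~Qiu and J.~Woolf, \emph{Contractible stability spaces and faithful braid group actions}, Geom. Topol. \textbf{22} (2018), 3701--3760.

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\bibitem[Sen]{sen} E.~Sen, \emph{Weak exceptional sequences}, arXiv preprint.

\bibitem[Tre]{treffinger} H.~Treffinger, \emph{The size of a stratifying system can be arbitrarily large}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 15--19.

\end{thebibliography}

\end{document}
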